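\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\eps}{\varepsilon}
\newcommand{\csp}{\varphi}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}

\title{The Complexity of Optimal Commitment Against Unknown Opponents}
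\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner commits to an algorithm for a repeated $m\times n$ game. An opponent, whose payoff function is one of $k$ types drawn from a known prior, then best responds. Arunachaleswaran, Collina and Schneider showed how to compute an $\eps$-optimal commitment in time $(mnk/\eps)^{O(\min(mn,k))}$. We lower the exponent to $O(\min(m,n,k,\eps^{-2}\log m))$. In particular, every game of size $N$ can be solved in time $N^{O(\log N/\eps^2)}$.

We match this bound, up to the constant in the exponent, by reductions from finding cliques of the corresponding size. The reductions cover all accuracies from constant to inverse polynomial. Time $\poly(N,1/\eps)$ is possible if and only if $\mathsf P=\mathsf{NP}$, and polynomial time at the single accuracy $\eps=10^{-6}$ would imply $\mathsf{FPT}=\mathsf W[1]$. The lower bounds hold even for learners that let a computationally unbounded opponent do part of the computation. So the delegation technique known for the maximin objective cannot give a learner for expected utility that is both efficient and quickly convergent. We also prove the conjecture that the maximin value is NP-hard to compute.
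\end{abstract}

\section{Introduction}

How much computation does it take to choose the best learning algorithm for a repeated game, if the opponent will see that algorithm and exploit it? Suppose the learner has $m$ actions and the opponent has $n$. The learner knows only that the opponent's payoff function is one of $k$ types, drawn from a given prior.

Arunachaleswaran, Collina and Schneider \cite{ACS24b} call this the problem of \emph{general commitment}. They solve it to accuracy $\eps$ in time
\[
\left(\frac{mnk}{\eps}\right)^{O(\min(mn,k))},
\]
which is polynomial if the whole game or the number of types is of constant size. They also prove that a subproblem used by their method is NP-hard, but this does not make the problem itself hard. Indeed, for the maximin objective they avoid that subproblem altogether. Their learner starts with an optimistic plan and leaves it to the opponent to demonstrate that the plan is infeasible. They leave open whether the same can be done for expected utility, and they conjecture that the maximin value is NP-hard to compute.

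\subsection{Our Results}

Write $N=m+n+k$. We prove the following.

\begin{enumerate}
\item An $\eps$-optimal commitment can be computed in time
\[
\min\left\{(N/\eps)^{O(\min(m,n,k))},\ N^{O(\log(2m)/\eps^2)}\right\}
\]
(Theorem~\ref{thm:upper}). This is polynomial as soon as \emph{any one} of $m,n,k$ is constant. For constant $\eps$ it is quasi-polynomial in every game.

\item The exponent $\log N/\eps^2$ is optimal unless exhaustive search for cliques can be improved (Theorem~\ref{thm:lower}). For all $\eps$ between a small constant and $N^{-\Omega(1)}$, commitment is as hard as approximating, within any constant factor, a clique of size $\Theta(\log N/\eps^2)$ in a graph with $N^{\Omega(1)}$ vertices. For $\eps\ge 1/\polylog N$ we obtain an equally tight reduction from the exact clique problem. The exponent $\min(m,n,k)$ is optimal in the same sense.

\item Time $\poly(N,1/\eps)$ is achievable if and only if $\mathsf P=\mathsf{NP}$. Polynomial time for $\eps=10^{-6}$ implies $\mathsf{FPT}=\mathsf W[1]$. The maximin value is NP-hard to compute (Corollary~\ref{cor:lower}).

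\item These lower bounds also apply to the total time that a learner spends while playing, whatever help it gets from the opponent. It is necessary to count total time. Polynomial time \emph{per round} can always be arranged by spreading a long computation over the early rounds (Theorem~\ref{thm:online}). What cannot be had, unless $\mathsf P=\mathsf{NP}$, is polynomial time per round together with polynomial convergence time.
\end{enumerate}

The algorithm is a single linear program. A proposed vector of utility caps for the $k$ types is unenforceable exactly when it has a \emph{witness}: a distribution $p$ over types and a mixed action $y$ that beat the caps against every reply. A witness needs to satisfy only $m$ inequalities, so it can be made sparse, and we impose one constraint for each sparse candidate.

Most of the work is in the lower bounds, which face three obstacles. First, the learner need not search for witnesses, since it can wait for the opponent to show one. We add an action that reveals nothing but forces the learner to choose which types to pay, and the right choice depends on whether witnesses exist. Second, the learner can ignore a few unlikely types. We therefore arrange that the witnesses average to the prior. Third, a witness must carry $\Theta(\log^2N/\eps^2)$ bits, and a single violated constraint on these bits must cost $\Omega(\eps)$. We store a three-dimensional array in the mixed action $y$ and use $p$ to force \emph{every} two-dimensional layer of the array to be nearly Boolean. Individual variables can then be decoded from the layers.

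\subsection{Related Work}

We use the menu framework of \cite{ACS24a}. From \cite{ACS24b} we take the reduction to incentive-compatible assignments and the method for turning a menu into an algorithm. The combination of incentive constraints with Blackwell approachability \cite{Bla56} also appears in the theory of repeated games with incomplete information \cite{Sha94}. Mannor and Tsitsiklis \cite{MT09} showed that approachability is NP-hard to decide, and gave the approximation algorithm on which the bound of \cite{ACS24b} rests.

Sparsifying mixed strategies by sampling is standard \cite{Alt94,LY94,LMM03}; see \cite{CCD15,BCCF26} for general frameworks. Our algorithm applies this idea to witnesses. Searching for a witness is closely related to choosing a posterior in a Bayesian zero-sum game. Hardness results for that problem, and for zero-sum signaling, are proved in \cite{Dug14,BCKS16,Rub17}. Random shifts that hide a solution from the prior were used by Rubinstein \cite{Rub17}.

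The closest work on the dependence on $\eps$ is by Golowich \cite{Gol26}. Improving on birthday repetition \cite{AIM14}, he gives conditional lower bounds of $N^{(\log N/\eps^2)^{1-o(1)}}$ for Nash equilibria and free games. We borrow his central device: one player holds long blocks, represented as scaled-down mixtures of few sign vectors, and is punished if the mixture leaves a box. The control of every layer in Lemma~\ref{lem:array} is the additional step that lets us start from exact Clique and lose nothing in the exponent. Letting a test guess part of an encoded solution is similar in spirit to gap reductions in parameterized complexity \cite{KLM19,Lin19}. Decoding polynomials along lines is classical; see \cite{KT00}.

Quasi-polynomial lower bounds, including those of \cite{AIM14,Rub17,Gol26}, have usually been based on the Exponential Time Hypothesis or a variant of it. Refutations of that hypothesis have recently been announced \cite{Ope26,Cla26,MP26}. We do not assume it, and we state our lower bounds as unconditional reductions.

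\section{Model and Preliminaries}

\paragraph{Notation} We write $\Delta_d$ for the probability simplex in $\Rset^d$ and $\avg$ for a uniform average. Logarithms are base two. For real arrays of the same shape, $\dist(z,z')=\frac12\avg_i|z_i-z'_i|$; on sign arrays this is the relative Hamming distance. Running times suppress factors polynomial in the bit length of the input.

\subsection{Online Learning}

The model is that of \cite{ACS24b}. In each of $T$ rounds the \emph{learner} plays $x_t\in\Delta_m$ and the \emph{optimizer} plays $y_t\in\Delta_n$, where $n\ge2$. Both mixed actions are then observed. The learner's payoff is $u_L$. The optimizer has type $i\in[k]$ with probability $\alpha_i$ under a prior $\cD$, and then has payoff $u_i$. All payoffs are bilinear with entries in $[-1,1]$. The learner commits to a deterministic rule for choosing $x_t$ from the history, and the optimizer knows this rule. Average payoffs depend only on the \emph{correlated strategy profile} (CSP) $\csp=\frac1T\sum_t x_t\otimes y_t\in\Delta_{mn}$.

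\subsection{Menus}

A closed convex set $\cM\subseteq\Delta_{mn}$ is a \emph{valid menu} if for every $y\in\Delta_n$ there is an $x\in\Delta_m$ with $x\otimes y\in\cM$. By \cite{ACS24a}, these are exactly the sets of CSPs that a learning algorithm can offer as $T\to\infty$. Define
\[
V_L(\cM,u_i,\eps)=\max\Big\{u_L(\csp):\csp\in\cM,\ u_i(\csp)\ge\max_{\csp'\in\cM}u_i(\csp')-\eps\Big\}
\]
and $V_L(\cM,\cD,\eps)=\sum_i\alpha_iV_L(\cM,u_i,\eps)$. Let $\OPT=\sup_\cM V_L(\cM,\cD,0)$, where $\cM$ ranges over valid menus. The \emph{maximin value} is $\sup_\cM\min_iV_L(\cM,u_i,0)$.

For $v\in\Rset^k$, let $\cC(v)=\{\csp:u_i(\csp)\le v_i\text{ for all }i\}$, and put
\[
F_v(p,y)=\min_{a\in[m]}\sum_ip_i\big(u_i(a,y)-v_i\big),\qquad \Gamma(v)=\max_{p\in\Delta_k,\,y\in\Delta_n}F_v(p,y).
\]
For each $y$, the minimax theorem gives $\max_pF_v(p,y)=\min_x\max_i(u_i(x,y)-v_i)$. Hence
\begin{equation}\label{eq:valid}
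\cC(v)\text{ is valid}\iff\Gamma(v)\le0 .
\end{equation}

\subsection{Computational Problems}

As in \cite{ACS24b}, a valid menu is \emph{$\eps$-optimal} if $V_L(\cM,\cD,\eps)\ge\OPT-\eps$. We assume $\eps\le1/2$. The menu of a $T$-round algorithm is the closed convex hull of the CSPs that the optimizer can induce against it. This menu is valid, because playing $y$ in every round induces $(\avg_tx_t)\otimes y$. We call the algorithm $\eps$-optimal if its menu is. Given the game, the prior and $\eps$, we consider two tasks.

\begin{enumerate}
\item \textbf{(Menu commitment)} Output an $\eps$-optimal menu as a list of linear inequalities.
\item \textbf{(Online commitment)} Choose a horizon $T$ and run an $\eps$-optimal $T$-round algorithm. The cost is the total time, including any preprocessing.
\end{enumerate}

The second task does not require the learner ever to know its menu or its value.

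\section{Optimal General Commitment}

\begin{theorem}\label{thm:upper}
Let $\ell=\min(n,k)$. Menu commitment can be solved in time
\[
\poly(N)\cdot\min\left\{(\ell/\eps)^{O(\min(m,n,k))},\ \ell^{O(\log(2m)/\eps^2)}\right\}.
\]
The output has $k$ inequalities and satisfies $V_L(\cM,\cD,\eps)\ge\OPT$.
\end{theorem}

We will enforce \eqref{eq:valid} only on a finite set of witnesses. It is enough to discretize one of $p$ and $y$, so we discretize the one of lower dimension.

\begin{lemma}\label{lem:sparse}
One can list a set $Z\subseteq\Delta_\ell$, within the time bound of Theorem~\ref{thm:upper}, with the following property. For every $M\in[-2,2]^{m\times\ell}$ and $z\in\Delta_\ell$, some $z'\in Z$ satisfies $Mz'\ge Mz-\eps\mathbf1$.
\end{lemma}
\begin{proof}
We give two constructions and use the smaller.

Let $s=\min(\ell,m+1)$ and $Q=\lceil2s/\eps\rceil$. Take all distributions with at most $s$ nonzero entries, each a multiple of $1/Q$. There are at most $\ell^s(Q+1)^s$ of them. By Carath\'eodory's theorem we may assume, without changing $Mz$, that $z$ has at most $s$ nonzero entries. Round these up or down so that their sum stays $1$. This moves $z$ by at most $\eps/2$ in $\ell_1$, and so moves each entry of $Mz$ by at most $\eps$.

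Alternatively, let $s=\lceil8\ln(2m)/\eps^2\rceil$ and take the at most $\ell^s$ empirical distributions of $s$ points. Draw the points independently from $z$. By Hoeffding's inequality, each row of $M$ loses more than $\eps$ with probability at most $e^{-s\eps^2/8}\le1/(2m)$. So some draw works for all rows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider the linear program with variables $\csp_1,\dots,\csp_k\in\Delta_{mn}$ and $v_i=u_i(\csp_i)$ that maximizes $\sum_i\alpha_iu_L(\csp_i)$. Its constraints are $u_i(\csp_{i'})\le v_i$ for all $i,i'$, together with one of the following families:
\begin{align}
\text{if }k\le n:&\quad \sum_ip_iv_i\ \ge\ \max_y\min_a\sum_ip_iu_i(a,y)&&\text{for all }p\in Z;\label{eq:lp-p}\\
\text{if }k>n:&\quad u_i(x^y,y)\le v_i&&\text{for all }y\in Z,\ i\in[k].\label{eq:lp-y}
\end{align}
The right side of \eqref{eq:lp-p} is the value of a zero-sum game and is computed beforehand. In \eqref{eq:lp-y}, the $x^y\in\Delta_m$ are additional variables. The program has size $\poly(N)\,|Z|$.

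Given a valid menu $\cM$, let $\csp_i$ be the CSP that type $i$ selects from it. Then $\cM\subseteq\cC(v)$, so $\cC(v)$ is valid and all the constraints can be met. The value of the program is therefore at least $\OPT$.

Conversely, take an optimal solution. Under \eqref{eq:lp-p}, we have $F_v(p,y)\le0$ for all $p\in Z$ and all $y$. Apply Lemma~\ref{lem:sparse} to $M_{ai}=u_i(a,y)-v_i$ to get $\Gamma(v)\le\eps$. Under \eqref{eq:lp-y}, we have $F_v(p,y)\le0$ for all $p$ and all $y\in Z$. The lemma applied to $M_{aj}=\sum_ip_i(u_i(a,j)-v_i)$ again gives $\Gamma(v)\le\eps$.

By \eqref{eq:valid}, the menu $\cM=\cC(v+\eps\mathbf1)$ is valid. It contains each $\csp_i$, and $\csp_i$ is an $\eps$-best response in it for type $i$. Thus $V_L(\cM,\cD,\eps)\ge\sum_i\alpha_iu_L(\csp_i)\ge\OPT$.
\end{proof}

Replacing the objective by $\min_iu_L(\csp_i)$ gives the same result for the maximin objective. The solution can also be played, as we show in Appendix~\ref{app:online}.

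\begin{theorem}\label{thm:online}
Let $\tau$ be the time bound of Theorem~\ref{thm:upper}. After preprocessing in time $\tau$, a learner can be $\eps$-optimal for every horizon $T\ge\poly(N,1/\eps)$, using time $\poly(N,1/\eps,\log T)$ per round. With no preprocessing, the same holds for every $T\ge\tau\cdot\poly(N,1/\eps)$.
\end{theorem}

\section{Hardness of General Commitment}

We say that a decision problem \emph{reduces to $(N,\eps)$} if, in time $\poly(N)$, we can build a game of size at most $N$ such that the answer can be read off in polynomial time from any one of the following:
\begin{itemize}
\item a solution to menu commitment at accuracy at most $\eps$;
\item the play of a solution to online commitment, at accuracy at most $\eps$, against one fixed pure action;
\item an estimate, within $\eps$, of $\OPT$ or of the maximin value.
\end{itemize}

\begin{theorem}\label{thm:lower}
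Let $G$ be a graph on $\nu$ vertices, and let $2\le r\le\nu$.
\begin{enumerate}
\item Fix a rational $\gamma\in(0,1)$. Deciding whether $G$ has a clique of size $r$, or none of size at least $(1-\gamma)r$, reduces to
\[
N=\nu^{O(1)},\qquad\eps=\Omega\Big(\gamma\min\Big\{1,\sqrt{(\log\nu)/r}\Big\}\Big).
\]
\item Fix an integer $e\ge2$. Let $q\in[4,\nu]$ be a power of four, and suppose $r\le q^{e+1}\log\nu/(2(4e)^e)$. Deciding whether $G$ has a clique of size $r$ reduces to
\[
N=\nu^{O(q)},\qquad\eps=2\cdot10^{-6}\,q^{-(e-1)/2}.
\]
\item Deciding whether $G$ has a clique of size $r$ reduces to $N=O(r\nu^2)$ and $\eps=\Omega(r^{-2}\nu^{-3})$, using a game with $m=4r+6$.
\end{enumerate}
\end{theorem}

In part 1 with $r\ge\log\nu$, and in part 2 with the largest allowed $r$, we have
\begin{equation}\label{eq:match}
N^{\log N/\eps^2}=\nu^{O(r)}.
\end{equation}
Exhaustive search for the clique takes time $\nu^{\Theta(r)}$ when $r\le\sqrt\nu$, so Theorem~\ref{thm:upper} costs no more than exhaustive search, up to the constant in the exponent. In part 1, letting $r$ run from $\log\nu$ to $\sqrt\nu$ takes $\eps$ from a constant to $N^{-\Omega(1)}$. In part 2, letting $q$ run from $4$ to $\log\nu$ takes $\eps$ from a constant to about $(\log N)^{-(e-1)/4}$, while $r$ stays polylogarithmic in $\nu$.

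\begin{corollary}\label{cor:lower}
The following hold for menu commitment and for online commitment.
\begin{enumerate}[(a)]
\item The task can be solved in time $\poly(N,1/\eps)$ if and only if $\mathsf P=\mathsf{NP}$. Moreover, $\OPT$ and the maximin value are NP-hard to estimate within $1/\poly(N)$.
\item If it can be solved in time $\poly(N)$ for $\eps=10^{-6}$, then $\mathsf{FPT}=\mathsf W[1]$.
\item If it can be solved in time $N^{\eta\log N/\eps^2}$ for a constant $\eta>0$, then the two clique problems described before \eqref{eq:match} can be solved in time $\nu^{O(\eta r)}$. The implied constant depends only on $\gamma$ or $e$.
\item If it can be solved in time $(N/\eps)^{o(m)}$, then $r$-Clique can be solved in time $\nu^{o(r)}$.
\item If it can be solved in time $\exp\big((\log^2N/\eps^2)^{1-\eta}\big)$ for a constant $\eta>0$, then 3SAT with $S$ clauses can be solved in time $\exp(S^{1-\Omega(1)})$.
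\end{enumerate}
\end{corollary}

\subsection{From test games to commitment}

All three reductions pass through the following object.

\begin{definition}
A \emph{test game} has finite sets $I$ of types, $J$ of actions and $A$ of tests, and payoffs $w_i(a,j)\in[-1,1]$. The \emph{value} of test $a$ on a pair of distributions $(p,y)$ over $I$ and $J$ is $\sum_{i,j}p_iy_jw_i(a,j)$.

The game is \emph{covered} if there is a random pair $(p,y)$ such that $\E[p]$ is uniform on $I$ and all tests always have nonnegative value. It is \emph{$\delta$-punishable} if on every pair some test has value at most $-\delta$.
\end{definition}

\begin{lemma}\label{lem:embed}
For rational $\delta\in(0,1]$, distinguishing covered from $\delta$-punishable test games reduces to commitment with $m=2|A|+2$, $n=|J|+3$, $k=|I|+1$ and $\eps=\delta/15$.
\end{lemma}
\begin{proof}
Add a null test whose payoffs are all $0$. A learner action is a pair $(a,b)$ consisting of a test and a bit. The optimizer's actions are $J\cup\{\mathsf h,\mathsf s,\mathsf q\}$. With probability $2/3$ the type is uniform on $I$; otherwise it is a new type $\star$. The optimizer's payoffs are
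\[
\begin{array}{c|cccc}
 & j\in J & \mathsf h & \mathsf s & \mathsf q\\\hline
i\in I & w_i(a,j) & -\delta(1-b) & -1 & -\delta(1-b)\\
\star & -1 & -1 & -\delta b & -\delta b
\end{array}
\]
On each pair of pure actions, $u_L$ is minus the largest payoff of any type.

We first exhibit good menus. For $\beta\in[0,1]$, let $\cC_\beta$ be the set $\cC(v)$ with $v_i=-\delta(1-\beta)$ on $I$ and $v_\star=-\delta\beta$. The menu $\cC_1$ is always valid: play the null test with $b=1$. If the test game is $\delta$-punishable, then every $\cC_\beta$ is valid. Indeed, given $y$, the minimax theorem provides a mixture of tests that holds every $i\in I$ to at most $-\delta$ against $y$ conditioned on $J$. Play this mixture, with $b=1$ with probability $\beta$.

The menu $\cC_\beta$ contains the CSPs in which $\Pr[b=1]=\beta$ and the optimizer plays $\mathsf h$, or plays $\mathsf s$. The first is a best response for every $i\in I$ and pays the learner $\delta(1-\beta)$. The second is a best response for $\star$ and pays the learner $\delta\beta$. So $\OPT\ge\delta/3$ always. In the punishable case, $\OPT\ge2\delta/3$ (take $\beta=0$) and the maximin value is at least $\delta/2$ (take $\beta=1/2$).

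Now let $\cM$ be any valid menu, and let $v_i=\max_{\csp\in\cM}u_i(\csp)$ for each type, including $\star$. Take \emph{any} $x$ with $x\otimes\mathsf q\in\cM$, and let $\beta$ be the probability that $b=1$ under $x$. Then $v_i\ge-\delta(1-\beta)$ for $i\in I$, and $v_\star\ge-\delta\beta$. Since $u_L\le-u_i$ for every type, for all $\eps\ge0$ we have
\begin{equation}\label{eq:value}
V_L(\cM,\cD,\eps)\le-\tfrac23\avg_{i\in I}v_i+\tfrac13\delta\beta+\eps .
\end{equation}

In the punishable case, the right side is at most $\frac23\delta-\frac13\delta\beta+\eps$. If $\cM$ is $\eps$-optimal and $\eps\le\delta/15$, this forces $\beta\le6\eps/\delta\le0.4$.

In the covered case, each of the random pairs $(p,y)$ has a reply $x'$ with $x'\otimes y\in\cM$. Hence $\sum_ip_iv_i\ge\sum_ip_iu_i(x',y)\ge0$. Taking expectations gives $\avg_{i\in I}v_i\ge0$. It follows that the maximin value is at most $0$ and, by \eqref{eq:value}, that $\OPT=\delta/3$. If $\cM$ is $\eps$-optimal, \eqref{eq:value} also forces $\beta\ge1-6\eps/\delta\ge0.6$.

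So either value, or the number $\beta$, distinguishes the two cases. Given the inequalities of a menu, we find a suitable $x$ by linear programming. Given an online learner, we run it against the constant action $\mathsf q$ and let $x$ be its average play.
\end{proof}

The last step is the reason that delegation does not help. The opponent is free to play $\mathsf q$ forever, and the learner must then make the right choice unaided.

\subsection{Few learner actions}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 3]
Identify the vertices with $\Zset_\nu$. The types are pairs $(i,x)\in\{0,\dots,r\}\times\Zset_\nu$. The actions are triples $(j,z,\sigma)\in[r]\times\Zset_\nu^2$. A type and an action \emph{agree} in the following cases:
\begin{itemize}
\item $i=0$ and $x=\sigma$;
\item $i=j$ and $x-\sigma=z$;
\item $i\notin\{0,j\}$ and $x-\sigma$ is adjacent to $z$.
\end{itemize}
There are $2r+2$ tests. For each $i_0$, one test pays $\mathbf1[i=i_0]-1/(r+1)$. For each $j_0$, one pays $\mathbf1[j=j_0]-1/r$. The last test pays $0$ on agreement and $-1$ otherwise.

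Suppose $z_1,\dots,z_r$ is a clique. Put $z_0=0$ and draw $\sigma$ uniformly. Let $p$ be uniform on the types $(i,z_i+\sigma)$, and $y$ uniform on the actions $(j,z_j,\sigma)$. All tests have value $0$ and $\E[p]$ is uniform, so the game is covered.

Conversely, let $\delta=1/(4(r+1)^2\nu^3)$, and suppose all tests have value greater than $-\delta$ on $(p,y)$. Then each index $i$ and each index $j$ has mass at least $1/(2(r+1))$. Choose the heaviest type $(i,x_i)$ for each $i$ and the heaviest action $(j,z_j,\sigma_j)$ for each $j$. Every such type and action occur together with probability at least $\delta$, so they agree. Hence $\sigma_j=x_0$ and $z_j=x_j-x_0$ for all $j$, and the $z_j$ form a clique. If there is no clique, the game is therefore $\delta$-punishable. Apply Lemma~\ref{lem:embed}.
\end{proof}

\subsection{Storing an array in a mixed action}

For parts 1 and 2 we need a code and two families of sign vectors.

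\begin{lemma}\label{lem:code}
For integers $b\ge1$ and $l\ge12b$, one can construct in time $2^{O(l)}$ a map $\Enc$ from $b$-bit strings to $\{\pm1\}^l$ such that $\dist(\Enc(\omega),\pm\Enc(\omega'))\ge1/4$ for all $\omega\ne\omega'$ and both signs.
\end{lemma}
\begin{proof}
Choose the words greedily. By Hoeffding's inequality, each chosen word excludes at most a $2e^{-l/8}$ fraction of the cube, and $2^b\cdot2e^{-l/8}<1$.
\end{proof}

Let $D\ge4$ be a power of four, identify $[D]$ with $\F_D$, and put $\theta=1/(2\sqrt D)$. As $f$ ranges over the $D^4$ polynomials of degree at most $3$ over $\F_D$, let
\[
\cH\text{ list the vectors }\big((-1)^{\Tr f(d)}\big)_{d},\qquad \cH'\text{ list the vectors }\big((-1)^{\Tr(d^5+f(d))}\big)_{d},
\]
where $\Tr$ is the trace to $\F_2$. Weil's bound \cite[Theorem 5.38]{LN97} states that $|\sum_d(-1)^{\Tr P(d)}|\le(\deg P-1)\sqrt D$ for every polynomial $P$ of odd degree. Therefore
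\begin{equation}\label{eq:weil}
|\langle h,h'\rangle|\le4\sqrt D\qquad\text{for all }h\in\cH,\ h'\in\cH'.
\end{equation}

\begin{lemma}\label{lem:signs}
Let $\mathcal G$ be $\cH$ or $\cH'$. For every $R\ge1$ and $\xi\in\Rset^{R\times D}$,
\[
\max_{\tau\in\{\pm1\}^R,\ h\in\mathcal G}\langle\tau\otimes h,\xi\rangle\ge\theta\|\xi\|_1 .
\]
Consequently, the convex hull of the matrices $\tau\otimes h$ contains $[-\theta,\theta]^{R\times D}$.
\end{lemma}
\begin{proof}
The coordinates of a random $h\in\mathcal G$ are $4$-wise independent uniform signs. For a row $\xi_g$, the variable $X=\langle h,\xi_g\rangle$ thus has $\E X^2=\|\xi_g\|_2^2$ and $\E X^4\le3\|\xi_g\|_2^4$. By H\"older's inequality,
\[
\E|X|\ge(\E X^2)^{3/2}/(\E X^4)^{1/2}\ge\|\xi_g\|_2/\sqrt3\ge\theta\|\xi_g\|_1 .
\]
Sum over the rows, fix a best $h$, and let $\tau_g$ be the sign of $\langle h,\xi_g\rangle$. The second claim follows because $\xi\mapsto\theta\|\xi\|_1$ is the support function of the box.
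\end{proof}

We now describe a test game with parameters $K\ge1$ and $D$. Put $R=16K$, and identify $[R]$ with $\Zset_R$. Let
\[
\cZ=\{(\omega,\Enc(\omega)):\omega\in\{\pm1\}^K\}\subseteq\{\pm1\}^R,
\]
where $\Enc$ has length $15K$. Distinct words of $\cZ$ are at distance at least $15/64>1/5$. The types and actions are
\[
(s,d,z)\in\Zset_R\times[D]\times\cZ\qquad\text{and}\qquad(g,\sigma,h)\in\Zset_R\times\{\pm1\}^R\times\cH .
\]
A mixed action $y$ defines $R$ \emph{layers} $\mu_c\in\Rset^{R\times D}$, one for each $c\in\Zset_R$:
\[
\mu_c(g,d)=\frac R\theta\sum_{\sigma,h}y(g,\sigma,h)\,\sigma_ch_d .
\]
The \emph{diagonal} $\mu^{s,d}=(\mu_c(s+c,d))_{c\in\Zset_R}$ takes one entry from each layer, and the diagonals partition the entries. Think of the type $(s,d,z)$ as claiming that $\mu^{s,d}=z$. A distribution $p$ over types defines
\[
P(s,d)=RD\sum_zp(s,d,z),\qquad \zeta_c(s+c,d)=RD\sum_zp(s,d,z)\,z_c .
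\]

There are four kinds of tests. For each we give the payoff to type $(s,d,z)$ on action $(g,\sigma,h)$, and then the value on $(p,y)$, which follows by linearity.

\begin{enumerate}[(T1)]
\item \emph{Uniformity.} For $\tau\in\{\pm1\}^R$ and $h'\in\cH'$, the payoff is $\tau_sh'_d-\avg_{s',d'}\tau_{s'}h'_{d'}$. The value is
\[
\avg_{s,d}\ \tau_sh'_d\,(P(s,d)-1).
\]
\item \emph{Consistency of a layer.} For $c\in\Zset_R$, $\tau\in\{\pm1\}^R$ and $h'\in\cH'$, the payoff is $\tau_{s+c}h'_dz_c-\tau_g\sigma_c\langle h,h'\rangle/(\theta D)$. The value is
\[
\avg_{g,d}\ \tau_gh'_d\,(\zeta_c(g,d)-\mu_c(g,d)).
\]
\item \emph{Boundedness.} For $s'\in\Zset_R$, $d'\in[D]$ and $\tau\in\{0,\pm1\}^R$, the payoff is $\theta\avg_c|\tau_c|-\tau_{g-s'}\sigma_{g-s'}h_{d'}$. The value is
\[
\theta\avg_c\big(|\tau_c|-\tau_c\,\mu^{s',d'}_c\big).
\]
\item \emph{Correlation.} A single test pays $z_{g-s}\sigma_{g-s}h_d-\theta$. Its value is
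\[
\theta\ \E_{(s,d,z)\sim p}\avg_c\big(z_c\,\mu^{s,d}_c-1\big).
\]
\end{enumerate}

By \eqref{eq:weil}, all these payoffs lie in $[-9,9]$. We will divide by $9$ at the end.

\begin{lemma}\label{lem:array}
\begin{enumerate}[(i)]
\item For any $\pi_1,\dots,\pi_K\in\{\pm1\}^{R\times D}$ there is a random pair $(p,y)$ with $\E[p]$ uniform such that, always, the tests \textup{(T1)--(T4)} have nonnegative value and $\mu_c\in\{\pi_c,-\pi_c\}$ for every $c\in[K]$.
\item If the tests \textup{(T1)--(T4)} all have value at least $-\rho\theta$ on $(p,y)$, then there are sign arrays $\pi_c$ with $\dist(\mu_c,\pi_c)\le16\rho$ for \emph{every} layer $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Multiply each $\pi_c$ by an independent uniform sign. Then fill in the layers $K+1,\dots,R$ so that every diagonal $\pi^{s,d}$ lies in $\cZ$. Each diagonal is uniformly distributed on $\cZ$. Let $p$ be uniform on the $RD$ types $(s,d,\pi^{s,d})$, so that $\E[p]$ is uniform on all types.

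Let $y$ choose $g$ uniformly, and then choose $(\sigma,h)$ so that $\E[\sigma_ch_d\mid g]=\theta\pi_c(g,d)$ for all $c$ and $d$. This is possible by Lemma~\ref{lem:signs}. Now $P\equiv1$ and $\mu=\zeta=\pi$. So (T1), (T2) and (T4) have value $0$, and (T3) has nonnegative value.

(ii) Apply Lemma~\ref{lem:signs}, with $\tau$ negated, to (T1) and (T2). This gives
\begin{equation}\label{eq:linear}
\avg|P-1|\le\rho\qquad\text{and}\qquad\avg|\zeta_c-\mu_c|\le\rho\quad\text{for every }c .
\end{equation}
In (T3), take $\tau_c$ to be the sign of $\mu^{s',d'}_c$ where $|\mu^{s',d'}_c|>1$, and $0$ elsewhere. This gives $\avg_c(|\mu^{s',d'}_c|-1)_+\le\rho$ for every diagonal. For a sign $z$ and a real number $t$ we have $|z-t|\le(1-zt)+2(|t|-1)_+$. Together with (T4), this yields
\[
\E_{(s,d,z)\sim p}\dist(z,\mu^{s,d})\le\tfrac32\rho .
\]

Let $\pi^{s,d}$ be a word of $\cZ$ nearest to $\mu^{s,d}$. These diagonals define the layers $\pi_c$. Every other word of $\cZ$ is at distance at least $1/10$ from $\mu^{s,d}$, so $\Pr_p[z\ne\pi^{s,d}]\le15\rho$. Hence, for every $c$,
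\[
\avg_{s,d}\big|\zeta_c(s+c,d)-P(s,d)\,\pi_c(s+c,d)\big|\le2\Pr_p[z\ne\pi^{s,d}]\le30\rho .
\]
With \eqref{eq:linear}, this gives $\avg|\mu_c-\pi_c|\le32\rho$.
\end{proof}

\subsection{Testing constraints}

Consider a constraint system whose variables $j$ take values in an alphabet $\Sigma$, with constraints $E_{jj'}\subseteq\Sigma^2$ on some pairs of variables. A \emph{view} is a layer $c\in[K]$ together with a map $\lambda:\Zset_R\to[D]$. We denote the view by $\lambda$. It reads the word $\mu|_\lambda=(\mu_c(g,\lambda(g)))_g$, which has one entry from each row of the layer.

\begin{definition}
A \emph{layout} gives each variable $j$ a nonempty list of views. For each such view $\lambda$ and each $\omega\in\Sigma$, it gives a set $W_{j,\lambda}(\omega)\subseteq\{\pm1\}^R$ that is closed under negation. We require two properties.
\begin{enumerate}[(L1)]
\item If $\omega\ne\omega'$, the sets $W_{j,\lambda}(\omega)$ and $W_{j,\lambda}(\omega')$ are at distance at least $1/8$.
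\item For every assignment $(\omega_j)$ there are sign arrays $\pi_1,\dots,\pi_K$ with $\pi|_\lambda\in W_{j,\lambda}(\omega_j)$ for all variables $j$ and all views $\lambda$ of $j$.
\end{enumerate}
\end{definition}

Fix a constraint $E_{jj'}$, a view $\lambda$ of $j$ in layer $c$, and a view $\lambda'$ of $j'$ in layer $c'$. Call a pair of words $w,w'\in\{\pm1\}^R$ \emph{allowed} if some $(\omega,\omega')\in E_{jj'}$ satisfies
\[
\dist(w,W_{j,\lambda}(\omega))<\tfrac1{16}\qquad\text{and}\qquad\dist(w',W_{j',\lambda'}(\omega'))<\tfrac1{16}.
\]
We add a fifth kind of test.

\begin{enumerate}[(T1),start=5]
\item \emph{Constraints.} For each constraint, each pair of views as above, and each pair $(w,w')$ that is not allowed, the payoff is $\frac{15}8\theta-w_g\sigma_ch_{\lambda(g)}-w'_g\sigma_{c'}h_{\lambda'(g)}$. The value is
\[
\theta\Big(\tfrac{15}8-\tfrac1R\langle w,\mu|_\lambda\rangle-\tfrac1R\langle w',\mu|_{\lambda'}\rangle\Big).
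\]
\end{enumerate}

\begin{lemma}\label{lem:constraints}
If the constraint system is satisfiable, then the test game is covered.

Conversely, suppose all tests have value at least $-\rho\theta$ on $(p,y)$, where $\rho<1/16$. Let $\pi$ be given by Lemma~\ref{lem:array}(ii). Call a variable \emph{good} if one of its views has $\dist(\mu|_\lambda,\pi|_\lambda)\le1/64$. Then some assignment satisfies every constraint between good variables.
\end{lemma}
\begin{proof}
Given a satisfying assignment, apply Lemma~\ref{lem:array}(i) to the arrays from (L2). The sets $W$ are closed under negation, so $\mu|_\lambda\in W_{j,\lambda}(\omega_j)$ for every view. If $(w,w')$ is not allowed, then at least one of $w,w'$ is at distance at least $1/16$ from the corresponding view of $\mu$. The two normalized inner products in (T5) then sum to at most $1+7/8$, and the test has nonnegative value.

For the converse, fix for each good variable $j$ a view $\lambda_j$ that makes it good, and put $w_j=\pi|_{\lambda_j}$. Then $\frac1R\langle w_j,\mu|_{\lambda_j}\rangle\ge31/32$. By (L1), at most one value $\omega$ satisfies $\dist(w_j,W_{j,\lambda_j}(\omega))<1/16$. Assign this value to $j$ if it exists, and assign all other variables arbitrarily.

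Consider a constraint between good variables $j$ and $j'$. The pair $(w_j,w_{j'})$ is allowed, since otherwise its test would have value at most $\theta(15/8-31/16)=-\theta/16<-\rho\theta$. So the assigned values satisfy the constraint.
\end{proof}

After dividing all payoffs by $9$, the game is $(\rho\theta/9)$-punishable unless some pair meets the hypothesis of the converse. Lemma~\ref{lem:embed} then gives a reduction with
\begin{equation}\label{eq:params}
\eps=\frac{\rho}{270\sqrt D},\qquad N\le2^{O(R)}\cdot\poly(D,\ \#\text{constraints},\ \#\text{views}).
\end{equation}
In both layouts below, the sets $W$ can be listed in time $2^{O(R)}$, so the game can be built in time polynomial in this bound.

\subsection{Two layouts for Clique}

The \emph{clique system} has $r$ variables, and requires the values of any two of them to be adjacent vertices of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 1]
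Let $K=\lceil\log\nu\rceil$, and name the vertices by $K$-bit strings. Let $\Sigma$ be the vertex set. Let $D\ge4$ be the least power of four with $KD\ge r$. Take $\lfloor KD/r\rfloor$ disjoint copies of the clique system; together they have between $KD/2$ and $KD$ variables.

Give each variable its own pair $(c,d)\in[K]\times[D]$ and a single view, namely column $d$ of layer $c$. Let $W(\omega)=\{\pm\Enc(\omega)\}$, where $\Enc$ has length $R$. Properties (L1) and (L2) are immediate. If $G$ has a clique of size $r$, the test game is covered.

Let $\rho=\gamma/2048$, and suppose all tests have value at least $-\rho\theta$ on some pair. By Lemma~\ref{lem:array}(ii) and Markov's inequality, $\mu$ and $\pi$ are more than $1/64$ apart on at most a $1024\rho=\gamma/2$ fraction of the $KD$ columns. So at most a $\gamma$ fraction of the variables fail to be good, and some copy has at least $(1-\gamma)r$ good variables. By Lemma~\ref{lem:constraints}, $G$ has a clique of at least that size.

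Since $D\le4\max(1,r/K)$, the parameters follow from \eqref{eq:params}.
\end{proof}

For exact Clique, every variable must be good. We achieve this by storing a low-degree polynomial in each layer.

\begin{proof}[Proof of Theorem~\ref{thm:lower}, part 2]
Name the vertices by elements of $\Sigma=\F_q^{\lceil\log_q\nu\rceil}$. Let $b=\log|\Sigma|$, so that $\log\nu\le b\le2\log\nu$. Set $K=qb/2$ and $D=q^{e-1}$. Choose disjoint sets $X,B\subseteq\F_q$ with $|X|=q/2$ and $|B|=\lceil q/(4e)\rceil$. Identify the $R=8qb$ rows with $X\times[16b]$, and the $D$ columns with $\F_q^{e-1}$. Let $\Enc:\Sigma\to\{\pm1\}^{16b}$ be given by Lemma~\ref{lem:code}.

The bound on $r$ implies $r\le K|B|^e$, so we can place the variables at distinct points of $[K]\times B^e$. Consider the variable at $(c,\xi)$, where $\xi=(\xi_1,\xi')$ with $\xi_1\in B$. It has one view in layer $c$ for each $u\in\F_q^{e-1}$, given by
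\[
\lambda_u(x,i)=\xi'+(x-\xi_1)u\qquad(x\in X,\ i\in[16b]).
\]
For each of these views, let $W(\omega)$ consist of the words $\pm(\Enc(f(x)))_{x\in X}$, where $f$ is a univariate polynomial with coefficients in $\Sigma$, of degree less than $q/4$, with $f(\xi_1)=\omega$.

Two distinct such polynomials differ on at least half of $X$. Lemma~\ref{lem:code} then gives (L1), for either choice of signs.

For (L2), interpolate the values assigned in layer $c$, using $0$ at unused points of $B^e$, by a polynomial $f_c:\F_q^e\to\Sigma$ of degree less than $|B|$ in each variable. Its total degree is less than $q/4$. Set
\[
\pi_c((x,i),d)=\Enc(f_c(x,d))_i .
\]
The view $\lambda_u$ reads the encoding of the polynomial $x\mapsto f_c(x,\xi'+(x-\xi_1)u)$. This polynomial has degree less than $q/4$ and takes the assigned value at $\xi_1$. So (L2) holds, and the game is covered if $G$ has a clique of size $r$.

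Let $\rho=2^{-10}$, and suppose all tests have value at least $-\rho\theta$ on some pair. Take $\pi$ from Lemma~\ref{lem:array}(ii). Since $\xi_1\notin X$, for each row $(x,i)$ the column $\lambda_u(x,i)$ is uniform when $u$ is. Therefore
\[
\avg_u\dist(\mu|_{\lambda_u},\pi|_{\lambda_u})=\dist(\mu_c,\pi_c)\le16\rho=\tfrac1{64}.
\]
So every variable is good, and Lemma~\ref{lem:constraints} gives a clique of size $r$.

By \eqref{eq:params}, we may take $N=\nu^{O(q)}$ and any $\eps\le q^{-(e-1)/2}/276480$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
(a) Hardness follows from part 3 of Theorem~\ref{thm:lower}, since Clique is NP-hard. Now suppose $\mathsf P=\mathsf{NP}$. Impose \eqref{eq:lp-p} for all $p\in\Delta_k$ whose entries are multiples of $1/\lceil2k/\eps\rceil$. This grid has the property in Lemma~\ref{lem:sparse}, by the same rounding argument. Finding a violated constraint is an NP search problem, so the ellipsoid method \cite{GLS88} solves the program in polynomial time. Appendix~\ref{app:online} turns the solution into an online learner.

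(b) Add isolated vertices until $\nu\ge4^r$, and apply part 2 with $q=4$ and $e=2$. A polynomial-time solution then decides $r$-Clique in time $2^{O(r)}\poly(|G|)$. Clique is $\mathsf W[1]$-complete \cite{DF95}.

Statement (c) follows from \eqref{eq:match}, and (d) follows from part 3.

(e) We use the quasi-linear PCP theorem \cite{BS08,Din07}. It maps a formula with $S$ clauses, in polynomial time, to a system of binary constraints on a regular graph of constant degree, with $S'=S\polylog S$ variables over a constant alphabet. A satisfiable formula gives a satisfiable system. Otherwise, every assignment violates at least a constant fraction $\gamma_0$ of the constraints.

Choose any integer $\kappa$ with $\log S'\le\kappa\le\sqrt{S'}$, and split the variables into $r=\lceil S'/\kappa\rceil$ groups of size at most $\kappa$. As in \cite{FGLSS96}, form a graph with one vertex for each assignment to each group. Join two vertices from different groups if together they violate no constraint. A satisfying assignment gives a clique of size $r$. A clique of size at least $(1-\gamma_0/5)r$ leaves at most $2\gamma_0S'/5$ variables unassigned, so it satisfies all but a $4\gamma_0/5$ fraction of the constraints.

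Here $\log\nu=\Theta(\kappa)$. Part 1 thus gives $\log N=O(\kappa)$ and $\eps=\Omega(\kappa/\sqrt{S'})$, so that $\log^2N/\eps^2=O(S')$. The total time is $\exp\big(O(S'^{\,1-\eta}+\sqrt{S'})\big)$.
\end{proof}

The freedom in choosing $\kappa$ shows that (e), like (c), applies at each scale of accuracy from constant to inverse polynomial. By (a), some complexity assumption is unavoidable. One limitation remains: once $\eps$ is smaller than every inverse power of $\log N$, our exactly tight reduction starts from approximate Clique. We do not know whether exact Clique suffices in that range.

\appendix

\section{From Menus to Learning Algorithms}\label{app:online}

The following is the construction of \cite{ACS24a,ACS24b}, with an explicit rate.

\begin{proof}[Proof of Theorem~\ref{thm:online}]
We prove the theorem with error $O(\eps)$; rescaling $\eps$ then gives the statement. Let $(\csp_i)$ and $v$ be the solution from the proof of Theorem~\ref{thm:upper}, so that $\Gamma(v)\le\eps$.

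In the first $\lceil\log k\rceil$ rounds, the optimizer names a type $i$ in binary using two of its actions. The learner then follows a schedule of pure action pairs. In step $t$ of the schedule it chooses the pair whose count so far is furthest below its quota under $t\csp_i$. No count ever exceeds its quota by more than $1$. So after $t$ steps, the vector of counts is within $2mn$ of $t\csp_i$ in $\ell_1$. Since $u_j(\csp_i)\le v_j$, every type $j$ earns at most $tv_j+2mn$ from these steps.

If the optimizer names no type or leaves the schedule, the learner switches to multiplicative weights over the types, with gains $u_j(x_t,y_t)-v_j$. Given the weights $p_t$, it plays a minimax strategy $x_t$ for the zero-sum game $\sum_jp_{t,j}u_j$. Because $\Gamma(v)\le\eps$,
\[
\sum_jp_{t,j}\big(u_j(x_t,y_t)-v_j\big)\le\eps\qquad\text{for every }y_t .
\]
Multiplicative weights has regret $O(\sqrt{T\log k})$ \cite{CBL06}. So, whatever it plays, type $j$ has average payoff at most
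\[
v_j+\eps+O\left(\frac{mn+\log k}{T}+\sqrt{\frac{\log k}{T}}\right).
\]
On the other hand, naming $j$ and following the schedule induces a CSP within $O((mn+\log k)/T)$ of $\csp_j$ in $\ell_1$. For $T\ge\poly(N,1/\eps)$, this is an $O(\eps)$-best response, and the learner's expected payoff is at least $\OPT-O(\eps)$. Computing the gains and weights to precision $\eps/\poly(N)$ adds $O(\eps)$ to the error and gives the stated time per round.

Finally, suppose there is no preprocessing and $T\ge\tau\cdot\poly(N,1/\eps)$. The learner plays a fixed action for the first $\lfloor\eps T\rfloor$ rounds, carrying out one step of the computation of Theorem~\ref{thm:upper} in each. It then proceeds as above. This changes every average payoff by $O(\eps)$.
\end{proof}

\end{document}
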